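# Convergence of Dynkin game values: a short proof by hedging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinsky proved that the values of Dynkin games with path dependent payoffs converge when the underlying processes converge in the extended weak sense and satisfy the Aldous tightness criterion. We give a short proof in which no stopping time is approximated or passed to the limit. Instead we approximate the martingale that hedges the limit game, and we show that the pathwise shortfall of a hedge is continuous in the Skorohod topology. The proof also shows that the tightness criterion can be dropped.

*AMS subject classifications.* 60G40, 60F17, 91A05, 91G20.

*Key words.* Dynkin games, game options, extended weak convergence, martingale duality.

## 1. Introduction

Let $S$ be a càdlàg process on a finite interval $[0,T]$, and let $Y_t=f(t,S)\le X_t=g(t,S)$ be two payoffs determined by its path up to time $t$. In the associated Dynkin game one player chooses a stopping time $\sigma$, the other chooses a stopping time $\tau$, and the first pays the second $X_\sigma\mathbb I_{\sigma<\tau}+Y_\tau\mathbb I_{\tau\le\sigma}$. Write $\Gamma(S)$ for the value. The main theorem of Dolinsky [9] states that $\Gamma(S^{(n)})\to\Gamma(S)$ when $S^{(n)}$ converges to $S$ in the extended weak sense. It assumes continuity and uniform integrability of the payoffs, and the tightness criterion of Aldous [1]. We give a simpler proof, which does not use the last assumption.

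The corresponding result for optimal stopping is due to Aldous [2]; see also Lamberton and Pagès [15] and Coquet and Toldo [6]. Mulinacci and Pratelli [17] studied the convergence of Snell envelopes. More recently, Bartl et al. [3] used causal couplings to treat optimal stopping under a weaker mode of convergence, for limits with continuous paths.

For games, the only earlier proof of the theorem known to us is that of [9], which follows [2]. There the stopping time of one player is discretized and copied to the approximating models. The replies of the other player converge in law, along a subsequence, to a random time. The tightness criterion identifies the limit of the process at this time. A conditional independence property and a randomization then compare the random time with true stopping times. None of these steps appears below.

Our argument comes from the interpretation of the game as a game option, due to Kifer [12]. The seller hedges such an option by a martingale which stays above $Y$ until some moment at which it covers $X$. Up to a small error, this is an open condition on the joint path of the asset and the martingale. Extended weak convergence says that such joint paths converge in law, for a dense class of martingales. So a hedge in the limit model gives almost a hedge, at almost the same cost, in the approximating models. This proves one inequality, and exchanging the players proves the other.

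Several ingredients are borrowed. The construction of a hedge from a Snell envelope is as in [12]. The use of martingales to bound stopping problems path by path is due to Davis and Karatzas [7], Rogers [18] and Haugh and Kogan [11]. The functional (3.4) is the pathwise game of Kühn, Kyprianou and van Schaik [14], who used it for Monte Carlo pricing. Approximating a martingale through its terminal value is standard in the theory of convergence of filtrations [5]. What we add is the Skorohod continuity of the pathwise game and its use in place of the limit theory for stopping times.

Section 2 states the theorem. Section 3 contains three lemmas, from which the theorem is deduced in Section 4. Section 5 gives an example where the tightness criterion fails.

## 2. Preliminaries and main results

Let $\mathbb D=\mathbb D([0,T];\mathbb R^d)$ be the space of càdlàg paths, and let $\|\cdot\|$ be the supremum norm. We use the Skorohod topology [4]. Thus $x_n\to x$ means that there are increasing homeomorphisms $\lambda_n$ of $[0,T]$ with

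$$\|\lambda_n-\mathrm{id}\|\to0\quad\text{and}\quad\|x_n\circ\lambda_n-x\|\to0. \tag{2.1}$$

For a càdlàg process $S$, let $\mathcal F^S$ be its natural filtration, completed and made right-continuous. Let $\mathcal T^S$ be the set of its stopping times with values in $[0,T]$. Martingales are taken in their càdlàg versions, and $\Rightarrow$ denotes convergence in law. The processes $S^{(n)}$ may be defined on different spaces, with probabilities $P_n$ and expectations $E_n$.

The payoffs are measurable functions $f,g:[0,T]\times\mathbb D\to\mathbb R_+$ with $f\le g$.

**Assumption 2.1.** Each $h\in\{f,g\}$ has the following properties.

(i) The value $h(t,x)$ depends only on $t$ and the restriction of $x$ to $[0,t]$, and $h(\cdot,x)$ is càdlàg.

(ii) If $x_n\to x$, $t_n\to t$ and $x_n(t_n)\to x(t)$, then $h(t_n,x_n)\to h(t,x)$.

For $x\in\mathbb D$ put

$$H^x(s,t)=g(s,x)\mathbb I_{s<t}+f(t,x)\mathbb I_{t\le s}.$$

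The upper and lower values of the game are

$$\overline\Gamma(S)=\inf_{\sigma\in\mathcal T^S}\sup_{\tau\in\mathcal T^S}EH^S(\sigma,\tau),\qquad \underline\Gamma(S)=\sup_{\tau\in\mathcal T^S}\inf_{\sigma\in\mathcal T^S}EH^S(\sigma,\tau).$$

When they agree, their common value is $\Gamma(S)$. As in [9], the existence of the value comes from Lepeltier and Maingueneau [16] (see also [13], Theorem 2.1): under the usual conditions on the filtration, a Dynkin game with bounded càdlàg adapted payoffs $Y\le X$ has a value. We use no other result about games.

**Definition 2.2.** The sequence $S^{(n)}$ converges to $S$ in the *extended weak sense*, written $S^{(n)}\Rrightarrow S$, if for every $k$ and all bounded continuous $\psi_1,\dots,\psi_k:\mathbb D\to\mathbb R$,

$$(S^{(n)},Z^{(n,1)},\dots,Z^{(n,k)})\Rightarrow(S,Z^{(1)},\dots,Z^{(k)})\quad\text{in }\mathbb D([0,T];\mathbb R^{d+k}).$$

Here $Z^{(n,i)}_t=E_n(\psi_i(S^{(n)})\mid\mathcal F^{S^{(n)}}_t)$ and $Z^{(i)}_t=E(\psi_i(S)\mid\mathcal F^S_t)$.

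**Assumption 2.3.** The family $\{g(\tau,S^{(n)}):n\ge1,\ \tau\in\mathcal T^{S^{(n)}}\}$ is uniformly integrable.

**Theorem 2.4.** *Suppose that Assumptions 2.1 and 2.3 hold and that $S^{(n)}\Rrightarrow S$. Then the games for $S$ and for all $S^{(n)}$ have finite values, and*

$$\lim_{n\to\infty}\Gamma(S^{(n)})=\Gamma(S).$$

The definition and both assumptions are those of [9]. That paper assumes in addition that $\sup_\tau Eg(\tau,S)<\infty$ and that, for every $\varepsilon>0$,

$$\lim_{\delta\downarrow0}\lim_{n\to\infty}\ \sup_{0<u<\delta}\ \sup_{\tau\in\mathcal T^{S^{(n)}}}P_n\bigl(|S^{(n)}_{(\tau+u)\wedge T}-S^{(n)}_\tau|>\varepsilon\bigr)=0. \tag{2.2}$$

## 3. Auxiliary lemmas

Call a measurable function $h:[0,T]\times\mathbb D\to\mathbb R$ *regular* if it satisfies Assumption 2.1(i) and if (2.1) implies

$$\sup_{t\le T}|h(\lambda_n(t),x_n)-h(t,x)|\to0. \tag{3.1}$$

**Lemma 3.1.** *Under Assumption 2.1, the functions $f$ and $g$ are regular.*

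**Proof.** Let $h\in\{f,g\}$, and suppose that (2.1) holds but (3.1) fails. Along a subsequence there are $\delta>0$ and $t_n\to t$ such that, with $s_n=\lambda_n(t_n)$,

$$|h(s_n,x_n)-h(t_n,x)|\ge\delta. \tag{3.2}$$

We may assume that either $t_n\ge t$ for all $n$, or $t_n<t$ for all $n$. Put $a=x(t)$ in the first case and $a=x(t-)$ in the second, and let $y=x\mathbb I_{[0,t)}+a\mathbb I_{[t,T]}\in\mathbb D$.

Write $x^u=x(\cdot\wedge u)$ for a stopped path. Since $x$ is càdlàg, $x^{t_n}\to y$ uniformly. By (2.1), the paths $x_n^{s_n}\circ\lambda_n=(x_n\circ\lambda_n)^{t_n}$ also tend to $y$ uniformly, so $x_n^{s_n}\to y$ in $\mathbb D$. Moreover $s_n\to t$, and both $x(t_n)$ and $x_n(s_n)$ tend to $a=y(t)$. Assumption 2.1 therefore gives

$$h(s_n,x_n)=h(s_n,x_n^{s_n})\to h(t,y),\qquad h(t_n,x)=h(t_n,x^{t_n})\to h(t,y).$$

This contradicts (3.2). $\square$

The second lemma is the classical hedge of an American option.

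**Lemma 3.2.** *Let $R\ge0$ be a bounded càdlàg process adapted to $\mathcal F^S$. There is a martingale $M$ such that a.s. $M_t\ge R_t$ for all $t\le T$, and $EM_T=\sup_{\tau\in\mathcal T^S}ER_\tau$.*

**Proof.** The Snell envelope of $R$ is a bounded càdlàg supermartingale $U\ge R$ with $EU_0=\sup_\tau ER_\tau$ (see [8], Appendix I, or [10]). Its Doob–Meyer decomposition is $U=M-A$, where $M$ is a martingale and $A$ is increasing with $A_0=0$. Hence $M\ge R$ and $EM_T=EU_0$. $\square$

For the main lemma it is convenient to pay $g$ when the players stop together. Set

$$J^x(s,t)=g(s,x)\mathbb I_{s\le t}+f(t,x)\mathbb I_{t<s},\qquad V_{f,g}(S)=\inf_{\sigma\in\mathcal T^S}\sup_{\tau\in\mathcal T^S}EJ^S(\sigma,\tau). \tag{3.3}$$

**Lemma 3.3.** *Let $f,g$ be any regular functions with values in a bounded interval $[0,C]$. If $S^{(n)}\Rrightarrow S$, then*

$$\limsup_{n\to\infty}V_{f,g}(S^{(n)})\le V_{f,g}(S).$$

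**Proof.** *The shortfall.* For $(x,z)\in\mathbb D([0,T];\mathbb R^{d+1})$, with $z$ real valued, define

$$F(x,z)=\inf_{s\le T}\ \sup_{t\le T}\ \bigl(J^x(s,t)-z(s\wedge t)\bigr). \tag{3.4}$$

Clearly $|F(x,z)-F(x,z')|\le\|z-z'\|$. The function $F$ is also continuous. Indeed, let $(x_n,z_n)\to(x,z)$ in $\mathbb D([0,T];\mathbb R^{d+1})$, so that the same time changes $\lambda_n$ serve both components. Substituting $\lambda_n(s),\lambda_n(t)$ for $s,t$ in $F(x_n,z_n)$, we get from (3.1)

$$|F(x_n,z_n)-F(x,z)|\le\|z_n\circ\lambda_n-z\|+\max_{h\in\{f,g\}}\sup_{t\le T}|h(\lambda_n(t),x_n)-h(t,x)|\to0.$$

*A hedge in the limit model.* Fix $\sigma\in\mathcal T^S$ and $\varepsilon>0$, and put $v=\sup_\tau EJ^S(\sigma,\tau)$. The process $R_t=J^S(\sigma,t)$ is bounded, càdlàg and adapted. Lemma 3.2 gives a martingale $M\ge R\ge0$ with $EM_T=v$. Since $R_t=R_{\sigma\wedge t}\le M_{\sigma\wedge t}$ for all $t$, the choice $s=\sigma$ in (3.4) shows that $F(S,M)\le0$ a.s.

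The variable $M_T\ge0$ is a.s. equal to a Borel function of $S$, and bounded continuous functions are dense in $L^1$ of the law of $S$. So there is a bounded continuous $\psi\ge0$ with $E|\psi(S)-M_T|\le\varepsilon^2$. Let

$$Z_t=E(\psi(S)\mid\mathcal F^S_t),\qquad Z^{(n)}_t=E_n(\psi(S^{(n)})\mid\mathcal F^{S^{(n)}}_t),\qquad B_n=\{F(S^{(n)},Z^{(n)})\ge\varepsilon\}.$$

We have $F(S,Z)\le\|Z-M\|$ a.s., and the set $\{F\ge\varepsilon\}$ is closed. Definition 2.2, the portmanteau theorem and Doob's maximal inequality yield

$$\limsup_{n\to\infty}P_n(B_n)\le P(F(S,Z)\ge\varepsilon)\le P(\|Z-M\|\ge\varepsilon)\le\varepsilon. \tag{3.5}$$

*A hedge in the $n$th model.* Define

$$\sigma_n=T\wedge\inf\{s\le T:\ g(s,S^{(n)})<Z^{(n)}_s+\varepsilon\}.$$

This is a stopping time, because the processes and the filtration are right-continuous. Outside $B_n$, by (3.4), there is an $s\le T$, depending on the outcome, such that

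$$g(s,S^{(n)})<Z^{(n)}_s+\varepsilon\qquad\text{and}\qquad f(t,S^{(n)})<Z^{(n)}_t+\varepsilon\quad\text{for all }t<s.$$

The first inequality gives $\sigma_n\le s$ and, by right-continuity, $g(\sigma_n,S^{(n)})\le Z^{(n)}_{\sigma_n}+\varepsilon$. The second then holds for all $t<\sigma_n$. On $B_n$ we use only $J\le C$ and $Z^{(n)}\ge0$. Altogether,

$$J^{S^{(n)}}(\sigma_n,t)\le Z^{(n)}_{\sigma_n\wedge t}+\varepsilon+C\,\mathbb I_{B_n}\qquad\text{for all }t\le T.$$

Take $t=\tau\in\mathcal T^{S^{(n)}}$ and apply optional sampling. This gives

$$V_{f,g}(S^{(n)})\le E_n\psi(S^{(n)})+\varepsilon+CP_n(B_n).$$

Now $E_n\psi(S^{(n)})\to E\psi(S)\le v+\varepsilon^2$, so by (3.5)

$$\limsup_{n\to\infty}V_{f,g}(S^{(n)})\le v+\varepsilon^2+(1+C)\varepsilon.$$

Let $\varepsilon\downarrow0$ and take the infimum over $\sigma$. $\square$

## 4. Proof of main results

**Bounded payoffs.** Suppose first that $g\le C$. By Lemma 3.1, $f$ and $g$ are regular. The payoff $H$ does not involve $g(T,\cdot)$, so we may redefine $g(T,\cdot)=f(T,\cdot)$. This preserves regularity, since $\lambda_n(t)=T$ if and only if $t=T$. We claim that, for every underlying process,

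$$\overline\Gamma=V_{f,g}\qquad\text{and}\qquad\underline\Gamma=C-V_{C-g,\,C-f}. \tag{4.1}$$

For the first identity (compare [16], Lemma 5), note that $H\le J$. Conversely, $J^S(\sigma,\tau)=H^S(\sigma,\tau')$ for the stopping time $\tau'=\tau\mathbb I_{\tau<\sigma}+T\mathbb I_{\tau\ge\sigma}$. So for each $\sigma$ the two suprema over $\tau$ agree. For the second identity, let $\tilde J$ be the payoff (3.3) of the pair $(C-g,C-f)$ and observe that $\tilde J^x(t,s)=C-H^x(s,t)$.

Both pairs in (4.1) satisfy the hypotheses of Lemma 3.3. Hence

$$\underline\Gamma(S)\le\liminf_{n\to\infty}\underline\Gamma(S^{(n)})\le\limsup_{n\to\infty}\overline\Gamma(S^{(n)})\le\overline\Gamma(S).$$

Bounded games have values, so the theorem holds for bounded payoffs.

**General payoffs.** By Assumption 2.3,

$$\eta(C):=\sup_n\sup_{\tau\in\mathcal T^{S^{(n)}}}E_n\bigl(g(\tau,S^{(n)})-C\bigr)^+\to0\qquad\text{as }C\to\infty.$$

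We first show that $S$ obeys the same bound. For $L>0$ consider the game with lower payoff $h=(g-C)^+\wedge L$ and constant upper payoff $L$. These payoffs are bounded and satisfy Assumption 2.1. The choice $\sigma=T$ is optimal, so the value is $\sup_\tau Eh(\tau,S)$, and likewise for $S^{(n)}$. The bounded case gives $\sup_\tau Eh(\tau,S)\le\eta(C)$. Letting $L\to\infty$, we obtain

$$\sup_{\tau\in\mathcal T^S}E\bigl(g(\tau,S)-C\bigr)^+\le\eta(C).$$

Let $\Gamma_C$ denote the value for the pair $(f\wedge C,g\wedge C)$, which also satisfies Assumption 2.1. Its payoff is $H\wedge C$, and

$$0\le H^x(s,t)-H^x(s,t)\wedge C\le\bigl(g(s\wedge t,x)-C\bigr)^+.$$

Therefore, for $S$ and for every $S^{(n)}$,

$$\Gamma_C\le\underline\Gamma\le\overline\Gamma\le\Gamma_C+\eta(C).$$

Since $\eta(C)\to0$, all these games have finite values. The bounded case gives $\Gamma_C(S^{(n)})\to\Gamma_C(S)$, and so

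$$\limsup_{n\to\infty}|\Gamma(S^{(n)})-\Gamma(S)|\le\eta(C).$$

Letting $C\to\infty$ proves Theorem 2.4. $\square$

## 5. An application to game options

Condition (2.2) excludes prices that jump on a scheduled date, for instance at an announcement. Theorem 2.4 allows such jumps, and it allows the date to vary with $n$.

Let the discounted stock price $S$ be a positive martingale with $E\|S\|<\infty$, which jumps at a fixed $t_0\in(0,T)$ with positive probability. Let the payoffs satisfy Assumption 2.1 and $g(t,x)\le K(1+\|x\|)$. Take deterministic increasing homeomorphisms $\lambda_n$ of $[0,T]$ with $\|\lambda_n-\mathrm{id}\|\to0$, and put $S^{(n)}=S\circ\lambda_n^{-1}$. The jump now occurs at $\lambda_n(t_0)$, and deterministic times just before this date show that (2.2) fails.

Assumption 2.3 holds because $\|S^{(n)}\|=\|S\|$. In the notation of Definition 2.2, $Z^{(n,i)}\circ\lambda_n$ is the $\mathcal F^S$-martingale with terminal value $\psi_i(S^{(n)})$. This terminal value tends to $\psi_i(S)$ in $L^1$ by bounded convergence. Doob's inequality gives $\|Z^{(n,i)}\circ\lambda_n-Z^{(i)}\|\to0$ in probability, while $S^{(n)}\circ\lambda_n=S$. Thus $S^{(n)}\Rrightarrow S$, and by Theorem 2.4 the option prices $\Gamma(S^{(n)})$ converge to $\Gamma(S)$.
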